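\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dq}[1]{#1/^{\mathbb L}#1e#1}
\newcommand{\env}{^{\mathrm{env}}}

\title[The derived Donovan--Wemyss conjecture]{A short proof of the derived Donovan--Wemyss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contraction of a rational curve to a point has an associated dga, the derived contraction algebra. Booth proved that this dga determines the singularity of the base, and more generally that an isolated hypersurface singularity of known dimension is determined by the derived quotient of a noncommutative partial resolution. His proof reconstructs the dg singularity category and then applies a theorem of Hua and Keller. We give a short proof which needs neither step. Starting from one matrix factorisation, we show with a Koszul complex and a form of Nakayama's lemma that the zeroth Hochschild cohomology of the derived quotient is the Tjurina algebra. No generation, locality or finiteness hypothesis on the partial resolution is required.
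\end{abstract}

\maketitle

\section{Introduction}

We recall the theorem and its existing proof, and then describe the new argument. The ground field $k$ is algebraically closed and has characteristic zero.

\subsection{The derived contraction algebra}
Put $S\coloneqq k\llbracket x_1,\ldots,x_n\rrbracket$, with maximal ideal $\mathfrak m$, and let $\sigma\in\mathfrak m$ be nonzero. The ring $R\coloneqq S/\sigma$ is an \textbf{isolated hypersurface singularity} if its \textbf{Tjurina algebra}
$$T_\sigma\coloneqq S/(\sigma,\partial_1\sigma,\ldots,\partial_n\sigma)$$
is finite-dimensional. A maximal Cohen--Macaulay (MCM) $R$-module $M$ gives a \textbf{partial resolution} $A\coloneqq\End_R(R\oplus M)$, with an idempotent $e\coloneqq\id_R$. Killing $e$ up to homotopy produces a dga $\dq{A}$, the derived quotient of Braun, Chuang and Lazarev \cite{bcl}.

When $R$ is the base of a threefold flop and $M$ comes from Van den Bergh's tilting bundle \cite{vdb}, the algebra $H^0(\dq{A})=A/AeA$ is the contraction algebra of Donovan and Wemyss. They conjectured that for smooth flops it determines $R$ \cite{dw}; this is now known \cite{jkm,wemyss}. Booth \cite{thesis} named the whole dga the derived contraction algebra, and proved a derived form of the conjecture. Unlike the original, it holds in every dimension and without smoothness.

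\begin{thma}[Booth; see \ref{recov}]
Let $R$ be an isolated hypersurface singularity and $M$ a non-free MCM $R$-module. Then $R$ is determined up to isomorphism by its dimension and the quasi-isomorphism class of $\dq{A}$.
\end{thma}

This is the first main theorem of \cite{thesis}, where it appears, under some extra hypotheses, as 7.6.1 and in geometric form as 8.2.5. It is also the main theorem of the sequel \cite{singcats}. We do not treat the results of \cite{thesis} on deformations and mutation.

\subsection{Singularity categories and the Tjurina algebra}
The known proof has three steps; see \cite[\S8.3]{lectures} for a recent account.

The first recovers the dg singularity category of $R$ from $\dq{A}$. Using relative singularity categories, one builds a comparison map to the derived stable endomorphism algebra of $M$. One then characterises a periodicity class up to units and takes the derived localisation at it. One must also know that $M$ generates the singularity category, either by assumption or by a theorem of Takahashi \cite{takahashi}.

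The second step is Hua and Keller's theorem that $HH^0$ of this category is $T_\sigma$ \cite[5.9]{huakeller}. Its proof passes to a polynomial model of $R$, and combines Keller's theorem on singular Hochschild cohomology \cite{kellersing}, the smoothness of bounded derived categories \cite{els}, and the Hochschild cohomology of hypersurfaces \cite{bach}. Takashima's extension to positive characteristic \cite{takashima} takes the same route.

The third step is the classical Mather--Yau theorem, which recovers $R$ from $T_\sigma$ and $n$. We keep this step, and replace the other two by a direct proof of the following.

\begin{thma}[\ref{hhthm}]
With $R$ and $M$ as above, there is an isomorphism of $k$-algebras $HH^0(\dq{A})\cong T_\sigma$.
\end{thma}

As an isomorphism of vector spaces this was noted in \cite[7.6.4]{thesis}, as a consequence of the first two steps. Our proof uses none of the results in those steps. It needs Eisenbud's presentation of MCM modules by matrix factorisations, textbook facts on Koszul complexes, and the basics of derived categories of dgas.

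The idea is as follows. A matrix factorisation presenting $R\oplus M$ has an endomorphism dga $E$, which is a matrix algebra over $S[u^{\pm1}]$ with $|u|=2$, and $\dq{A}$ is its nonpositive truncation. The enveloping algebra of $E$ is, up to a harmless completion, a matrix algebra in two sets of variables $(x,u)$ and $(y,v)$. So the diagonal bimodule has a Koszul resolution, along the equations $y_i=x_i$ and $v=u$. The former contribute the relations $\partial_i\sigma$ of $T_\sigma$, and the latter contributes $\sigma$. What needs proof is that this resolution is homotopically projective. Since the singularity is isolated, this can be checked after setting $x=y=0$, where it is visible.

Several ingredients have earlier sources. The Koszul factorisation of the diagonal, and Lemma \ref{koszul}, are adapted from Dyckerhoff's computation of $\mathbb Z/2$-graded Hochschild cohomology \cite{dyck}, which yields the Milnor algebra; see \cite{bfk} for an equivariant version. Graded potentials of the form $u\sigma$ occur for instance in \cite{isik}. The homotopical projectivity of such resolutions is the issue in Polishchuk and Positselski's comparison of the two kinds of Hochschild cohomology \cite{pp}. Proposition \ref{comparison} is a matrix factorisation form of \cite[7.3.3]{thesis} (see also \cite[4.17]{huakeller}) with a different proof, and the degree argument in Proposition \ref{period} is that of \cite[7.4.5]{thesis}.

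\subsection{Organisation of the paper}
Section 2 replaces $\dq{A}$ by $E$. Section 3 computes $HH^0(E)$. Section 4 deduces the recovery theorem and its geometric form.

\subsection{Notation and conventions}
Gradings are cohomological, the Koszul sign rule is in force, modules are left modules, and $\otimes$ means $\otimes_k$. For a dga $\Lambda$ we put $\Lambda\env\coloneqq\Lambda\otimes\Lambda^{\mathrm{op}}$ and
$$HH^0(\Lambda)\coloneqq\End_{D(\Lambda\env)}(\Lambda).$$
This $k$-algebra depends only on the quasi-isomorphism class of $\Lambda$.

A dg module $V$ is \textbf{h-projective} if $\Hom_\Lambda(V,-)$ preserves acyclicity, and in that case $\End_{D(\Lambda)}(V)=H^0\End_\Lambda(V)$. Every dg module has a semifree resolution, and semifree modules are h-projective \cite[\S3]{kellerdg}. We write $\langle V\rangle$ for the smallest triangulated subcategory of $D(\Lambda)$ which contains $V$ and is closed under direct sums. If a module has an exhaustive filtration $0=V_0\subseteq V_1\subseteq\cdots$ with subquotients in $\langle V\rangle$, then it lies in $\langle V\rangle$.

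\section{The derived quotient}

In this section we find an explicit model for $\dq{A}$, and show that making it periodic does not change $HH^0$.

\subsection{The Drinfeld model}
Over a field, the derived quotient is given by Drinfeld's construction \cite{drinfeld}, \cite[9.6, 9.7]{bcl}. We take this as the definition.

\begin{defn}
Let $\Lambda$ be a dga and $e\in\Lambda^0$ an idempotent cocycle. The \textbf{derived quotient} is
$$\dq{\Lambda}\coloneqq\Lambda\langle h\rangle/(eh=he=h),\qquad |h|=-1,\quad dh=e.$$
\end{defn}

\begin{lem}\label{filt}
The module $(\dq{\Lambda})/\Lambda$ lies in $\langle\Lambda e\rangle$. A quasi-isomorphism of dgas which preserves $e$ induces a quasi-isomorphism of derived quotients.
\end{lem}
\begin{proof}
Filter by the number of occurrences of $h$. The subquotients are $\Lambda$ and the complexes $\Lambda e\otimes(e\Lambda e)^{\otimes(j-1)}\otimes e\Lambda[j]$ for $j\geq1$. Both claims follow, since $k$ is a field.
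\end{proof}

\subsection{Matrix factorisations}

\begin{defn}
Let $P$ be a commutative ring graded in even degrees, and let $w\in P$ have degree $2$. A \textbf{curved module} of curvature $w$ is a graded $P$-module with a $P$-linear endomorphism $d$ of degree $1$ such that $d^2=w$. It is a \textbf{factorisation} of $w$ if it is free of finite rank.
\end{defn}

With the usual differentials, $\otimes_P$ adds curvatures and $\Hom_P$ subtracts them. In particular, if $Y$ is a factorisation with dual $Y^\vee$, then $\End_P(Y)\cong Y\otimes_PY^\vee$ is a dga. If $Y'$ has the opposite curvature to $Y$, then $Y\otimes_PY'$ is a dg module over this dga.

The following notation is fixed until the end of Section 3.

\begin{setup}\label{setup}
Let $R=S/\sigma$ be an isolated hypersurface singularity and $M$ a non-free MCM $R$-module. Put $N\coloneqq R\oplus M$ and $A\coloneqq\End_R(N)$, so that $Ae\cong N$. Write $M=R^a\oplus M'$, where $M'\neq0$ has no free summand. By Eisenbud \cite[\S6]{eisenbud}, there are square matrices $\varphi',\psi'$ with entries in $\mathfrak m$ such that $\varphi'\psi'=\psi'\varphi'=\sigma$ and $M'\cong\operatorname{coker}\varphi'$. In particular $\sigma\in\mathfrak m^2$. Adding the $1\times1$ block $(\sigma,1)$ for each of the $a+1$ copies of $R$ in $N$, we get maps of finite free $S$-modules
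$$\varphi:F_1\to F_0,\qquad\psi:F_0\to F_1,\qquad\varphi\psi=\sigma,\quad\psi\varphi=\sigma,\quad\operatorname{coker}\varphi=N.$$
Place $F_i$ in degree $-i$ and let $u$ have degree $2$. Then
$$X\coloneqq(F_1\oplus F_0)[u^{\pm1}],\qquad d_X\coloneqq\varphi+u\psi$$
is a factorisation of $u\sigma$ over $S[u^{\pm1}]$. Put $E\coloneqq\End_{S[u^{\pm1}]}(X)$, and let $Q\coloneqq\tau_{\leq0}E$ be the sub-dga $E^{<0}\oplus Z^0E$.
\end{setup}

\subsection{The comparison map}

\begin{prop}\label{comparison}
The dgas $\dq{A}$ and $Q$ are quasi-isomorphic.
\end{prop}
\begin{proof}
An element of $Z^0E$ is a pair of maps $a_i\in\End_S(F_i)$ with $a_0\varphi=\varphi a_1$ and $\psi a_0=a_1\psi$. The second equation follows from the first, on multiplying by $\psi$ on both sides and cancelling $\sigma$. Consider the sub-dga
$$\Lambda\coloneqq\big(\Hom_S(F_0,F_1)\longrightarrow Z^0E\big)\subseteq Q$$
in degrees $-1$ and $0$, whose differential is $b\mapsto\varphi b+b\varphi$. It consists of the homotopies and the chain endomorphisms of the free resolution $0\to F_1\to F_0$ of $N$ over $S$. Hence the natural map $\Lambda\to A$ is a quasi-isomorphism.

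Lift $e$ to $\Lambda$ as the projection onto the corresponding block $(\sigma,1)$. Let $\gamma\in eE^{-1}e$ be $u^{-1}$ times the identity map from the copy of $S$ in $F_1$ to the copy of $S$ in $F_0$. Then $d\gamma=e$. So $h\mapsto\gamma$ defines the second of the dga maps
$$\dq{A}\longleftarrow\dq{\Lambda}\xrightarrow{\ \Xi\ }Q.$$
The first is a quasi-isomorphism by \ref{filt}. To deal with $\Xi$, we show that $Q/\Lambda$ lies in $\langle\Lambda e\rangle$.

Regard $N[u^{\pm1}]$ as a curved module with $d=0$. The projection $X\to N[u^{\pm1}]$ commutes with $d$, and its kernel $(F_1\oplus\varphi F_1)[u^{\pm1}]$ has the contracting homotopy $\varphi^{-1}$. Since $X$ is free, we obtain a quasi-isomorphism of $\Lambda$-modules
$$E\longrightarrow C\coloneqq\Hom_{S[u^{\pm1}]}(X,N[u^{\pm1}]),$$
where $\Lambda$ acts on $N$ through $A$. Each term of $C$ is $\Hom_S(F_0,N)$ or $\Hom_S(F_1,N)$, and so is a finite sum of copies of $Ae$. Moreover
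$$Z^0C=\{g:F_0\to N\mid g\varphi=0\}=A,$$
and $E\to C$ restricts to the quasi-isomorphism $\Lambda\to A$. Therefore
$$Q/\Lambda\;\simeq\;(\tau_{\leq0}C)/A\;=\;(\cdots\to C^{-2}\to C^{-1}).$$
Filtering by brutal truncations shows that this lies in $\langle Ae\rangle=\langle\Lambda e\rangle$.

Together with \ref{filt}, this shows that $Y\coloneqq\mathrm{cone}(\Xi)$ lies in $\langle\Lambda e\rangle$. But $e$ is a coboundary in both the source and the target of $\Xi$, so $\mathbb R\Hom_\Lambda(\Lambda e,Y)=eY$ is acyclic. Thus every map to $Y$ from an object of $\langle\Lambda e\rangle$ is zero. This applies to $\id_Y$, so $Y\simeq0$.
\end{proof}

\subsection{Periodicity}

\begin{prop}\label{period}
There is an algebra isomorphism $HH^0(Q)\cong HH^0(E)$.
\end{prop}
\begin{proof}
The element $\eta\coloneqq u^{-1}$ is a central cocycle of $Q$, and $E=Q[\eta^{-1}]$. Inverting $\eta\otimes\eta$ is exact, so it gives a functor $D(Q\env)\to D(E\env)$ left adjoint to restriction. This functor takes $Q$ to $E$, and we get an algebra map
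$$\Hom_{D(Q\env)}(Q,Q)\longrightarrow\Hom_{D(E\env)}(E,E)\cong\Hom_{D(Q\env)}(Q,E).$$
The composite is induced by the inclusion $Q\subseteq E$. So it is enough to see that $\Hom_{D(Q\env)}(Q,(E/Q)[j])=0$ for $j=0,-1$. This holds because the bar resolution of $Q$ lives in degrees $\leq0$, whereas $E/Q$ is quasi-isomorphic to the $Q$-bimodule $\tau_{\geq1}E$, which lives in degrees $\geq1$.
\end{proof}

\section{Hochschild cohomology}

In this section we resolve the diagonal bimodule of $E$ and read off $HH^0(E)$. The following form of Nakayama's lemma is used twice.

\begin{lem}\label{nak}
Let $C$ be a complex of $k[z_1,\ldots,z_r]$-modules such that each $z_i$ acts injectively on $C/(z_1,\ldots,z_{i-1})C$. Put $\bar C\coloneqq C/(z_1,\ldots,z_r)C$.
\begin{enumerate}
\item If $C$ is acyclic, then so is $\bar C$.
\item If $\bar C$ is acyclic and each $z_i$ acts nilpotently on $H(C)$, then $C$ is acyclic.
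\end{enumerate}
\end{lem}
\begin{proof}
Take the long exact sequence of $0\to C\xrightarrow{z_1}C\to C/z_1C\to0$. It shows that $C/z_1C$ is acyclic if and only if $z_1$ is bijective on $H(C)$. It also shows that any $z_i$ which is nilpotent on $H(C)$ is nilpotent on $H(C/z_1C)$. Only the zero space has a nilpotent bijection, so both claims follow by induction on $r$.
\end{proof}

\subsection{The enveloping algebra}
Take a second set of variables $y_1,\ldots,y_n,v$, with $|v|=2$, and put
$$P\coloneqq k\llbracket x,y\rrbracket[u^{\pm1},v^{\pm1}],\qquad w\coloneqq v\sigma(y)-u\sigma(x).$$
From now on a bar denotes reduction modulo $x_1,\ldots,x_n,y_1,\ldots,y_n$, and \ref{nak} is always applied to this sequence. Its injectivity hypothesis holds for complexes of projective modules over $S\otimes S$ or over $k\llbracket x,y\rrbracket$.

Let $X_{x,u}$ and $X_{y,v}$ be the two extensions of scalars of $X$ to $P$, and put
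$$G\coloneqq\Hom_P(X_{y,v},X_{x,u}),\qquad B\coloneqq\End_P(G).$$
Then $G$ is a factorisation of $-w$. The dga $E$ acts on $G$ from the left in the variables $(x,u)$, and from the right in the variables $(y,v)$. This gives a dga map $E\env\to B$.

\begin{lem}\label{complete}
The map $E\env\to B$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Differentiating the matrix equation $d_X^2=u\sigma$ with respect to $u$ and $x_i$ shows that $\sigma$ and $u\,\partial_i\sigma$ are the coboundaries of $\psi$ and $\partial_id_X$ in $E$. As $T_\sigma$ is finite-dimensional, a power of each $x_i$ is a coboundary in $E$. So the $x_i$ and $y_i$ act nilpotently on the cohomology of $E\env$, on that of $B$, and hence on that of the cone of our map.

The matrix units form a basis of $E\env$ over $S[u^{\pm1}]\otimes S[v^{\pm1}]$, and their images form a basis of $B$ over $P$. Both rings reduce to $\bar P=k[u^{\pm1},v^{\pm1}]$. So the reduction of our map is an isomorphism, and \ref{nak}(2) shows that the cone is acyclic.
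\end{proof}

\subsection{The diagonal}
Choose power series $g_i$ with $\sigma(y)-\sigma(x)=\sum_{i=1}^n(y_i-x_i)g_i(x,y)$. Differentiating gives $g_i(x,x)=\partial_i\sigma$. Then $w=\sum_{i=0}^ns_it_i$, where
$$s_0\coloneqq v-u,\quad t_0\coloneqq\sigma(y),\qquad s_i\coloneqq y_i-x_i,\quad t_i\coloneqq ug_i\quad(1\leq i\leq n).$$
Let $K$ be the exterior algebra over $P$ on a generator $\theta_0$ of degree $1$ and generators $\theta_1,\ldots,\theta_n$ of degree $-1$. The operator
$$d_K\coloneqq\sum_{i=0}^n\Big(s_i\frac{\partial}{\partial\theta_i}+t_i\theta_i\Big)$$
makes $K$ a factorisation of $w$. Regard $\Delta\coloneqq P/(s_0,\ldots,s_n)=S[u^{\pm1}]$ as a curved module of curvature $w$ with $d=0$. The projection $\varepsilon:K\to\Delta$ which kills the $\theta_i$ commutes with $d$. Note that the $B$-module $G\otimes_P\Delta$ restricts along $E\env\to B$ to the diagonal bimodule $E$.

\begin{lem}\label{koszul}
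For every factorisation $Y$ of $-w$, the map $1\otimes\varepsilon:Y\otimes_PK\to Y\otimes_P\Delta$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The map is onto. Grade its kernel by the number of $\theta$'s, and call this number the weight. The only part of the differential which lowers the weight is $\delta\coloneqq1\otimes\sum s_i\,\partial/\partial\theta_i$. Since $s_0,\ldots,s_n$ is a regular sequence and $Y$ is free, the kernel is exact for $\delta$.

Let $c$ be a cocycle in the kernel whose components have weight $\geq j$. Its component of weight $j$ is killed by $\delta$, so equals $\delta b$ for some $b$ of weight $j+1$. The components of $c-db$ then have weight $\geq j+1$. Weights are at most $n+1$, so repeating this shows that $c$ is a coboundary.
\end{proof}

\begin{lem}\label{tjurina}
There is an algebra isomorphism $H^0\End_P(K)\cong T_\sigma$ which sends both $x_i\cdot\id_K$ and $y_i\cdot\id_K$ to $x_i$.
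\end{lem}
\begin{proof}
By \ref{koszul} with $Y=K^\vee$, composition with $\varepsilon$ is a quasi-isomorphism $\End_P(K)\to\Hom_P(K,\Delta)$. The $s_i$ vanish on $\Delta$, so the target is the Koszul complex over $S[u^{\pm1}]$ of the images of the $t_i$, namely
$$\sigma,\ u\,\partial_1\sigma,\ \ldots,\ u\,\partial_n\sigma.$$
Its homology is $\bigoplus_jH_j[u^{\pm1}]$, where $H_j$ is the $j$th Koszul homology of $\sigma,\partial_1\sigma,\ldots,\partial_n\sigma$ over $S$. The $j$th summand lies in degrees congruent to $j$ modulo $2$. These $n+1$ elements generate an $\mathfrak m$-primary ideal and $S$ has depth $n$, so $H_j=0$ for $j\geq2$ by depth sensitivity \cite[1.6.17]{bh}. The even cohomology is therefore $H_0[u^{\pm1}]=T_\sigma[u^{\pm1}]$, generated by $\varepsilon$.

We obtain a $k\llbracket x,y\rrbracket$-linear bijection $H^0\End_P(K)\to T_\sigma$ which sends $\id_K$ to $1$. It is multiplicative, because both sides are then quotient rings of $k\llbracket x,y\rrbracket$ by the same ideal.
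\end{proof}

Put $V\coloneqq G\otimes_PK$, a dg $B$-module. If we forget differentials, then $B$ is a matrix algebra over $P$ and $G$ is its module of columns. So $V$ is finitely generated projective as a graded $B$-module, and $a\mapsto1\otimes a$ is an isomorphism of dgas
\begin{equation}\label{morita}
\End_P(K)\cong\End_B(V).
\end{equation}
Projectivity of the underlying graded module does not imply h-projectivity. It is for the latter that we need $M$ to be non-free.

\begin{prop}\label{hproj}
The dg $B$-module $V$ is h-projective.
\end{prop}
\begin{proof}
We first check that $\bar V$ is h-projective over $\bar B$. Since $\bar w=0$, the reductions $\bar G$ and $\bar K$ are complexes. The block $(\varphi',\psi')$ of \ref{setup} is nonempty and has entries in $\mathfrak m$, so $X/\mathfrak mX$ has $k[u^{\pm1}]$, with zero differential, as a direct summand. Hence $\bar P$ is a direct summand of $\bar G^\vee$. It follows that $\bar G$ is a direct summand of the dg $\bar B$-module $\bar G\otimes_{\bar P}\bar G^\vee=\bar B$, and so is h-projective. Since $\sigma\in\mathfrak m^2$, all of the $t_i$ reduce to zero, and the differential of $\bar K$ is just $(v-u)\,\partial/\partial\theta_0$. Thus $\bar V$ is a finite sum of shifts of the cone of $v-u:\bar G[-2]\to\bar G$, and is h-projective too.

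Now let $V'\to V$ be a semifree resolution, with cone $L$, and put $C\coloneqq\Hom_B(V,L)$. The module $L$ is acyclic and free over $P$, so $\bar L$ is acyclic by \ref{nak}(1). Because $V$ is finitely generated projective as a graded module, $C$ is projective over $P$ and $\bar C=\Hom_{\bar B}(\bar V,\bar L)$. By the previous paragraph, $\bar C$ is acyclic. By \ref{tjurina} and \eqref{morita}, a power of each $x_i$ and each $y_i$ is nullhomotopic on $V$, and so acts as zero on $H(C)$. Hence $C$ is acyclic by \ref{nak}(2).

This means that $\Hom_B(V,V')\to\Hom_B(V,V)$ is a quasi-isomorphism. Lifting $\id_V$, we see that $V$ is a retract of $V'$ up to homotopy, and so $V$ is h-projective.
\end{proof}

\begin{thm}\label{hhthm}
In the situation of Setup \ref{setup}, there is an isomorphism of $k$-algebras $HH^0(\dq{A})\cong T_\sigma$.
\end{thm}
\begin{proof}
We have algebra isomorphisms
\begin{align*}
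HH^0(\dq{A})&\cong\End_{D(E\env)}(E)&&\text{by \ref{comparison} and \ref{period}}\\
&\cong\End_{D(B)}(G\otimes_P\Delta)&&\text{by \ref{complete}}\\
&\cong H^0\End_B(V)&&\text{by \ref{koszul} with $Y=G$, and \ref{hproj}}\\
&\cong T_\sigma&&\text{by \eqref{morita} and \ref{tjurina}.}\qedhere
\end{align*}
\end{proof}

\begin{rmk}
The proof of \ref{hhthm} uses nothing about the field $k$. The assumptions on $k$ are needed only for the Mather--Yau theorem.
\end{rmk}

\section{A recovery theorem}

It remains to pass from the Tjurina algebra to the singularity. We quote the formal version of the Mather--Yau theorem.

\begin{thm}[{\cite{matheryau}, \cite[2.1]{gp}}]\label{my}
Let $\sigma_1,\sigma_2\in\mathfrak m$ define isolated hypersurface singularities. If $T_{\sigma_1}\cong T_{\sigma_2}$ as $k$-algebras, then $S/\sigma_1\cong S/\sigma_2$ as $k$-algebras.
\end{thm}

\begin{thm}\label{recov}
For $i=1,2$, let $R_i=S/\sigma_i$ be an isolated hypersurface singularity and $M_i$ an MCM $R_i$-module. If $R_i$ is not regular, assume that $M_i$ is not free. Put $A_i\coloneqq\End_{R_i}(R_i\oplus M_i)$ and $e_i\coloneqq\id_{R_i}$. If the dgas $A_1/^{\mathbb L}A_1e_1A_1$ and $A_2/^{\mathbb L}A_2e_2A_2$ are quasi-isomorphic, then $R_1\cong R_2$.
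\end{thm}
\begin{proof}
We have $HH^0(A_i/^{\mathbb L}A_ie_iA_i)\cong T_{\sigma_i}$. If $R_i$ is not regular, this is \ref{hhthm}. If $R_i$ is regular, then both sides vanish: $M_i$ is free, so $A_ie_iA_i=A_i$ and the derived quotient is acyclic. Hence $T_{\sigma_1}\cong T_{\sigma_2}$, and \ref{my} applies.
\end{proof}

\begin{rmk}
In \cite[7.6.1, 7.6.3]{thesis} it is assumed that $A$ has finite global dimension, or that $M$ generates the singularity category. If $M$ is free, then $A$ is a matrix ring over $R$ and $M$ vanishes in the singularity category, so either assumption forces $R$ to be regular. Thus \ref{recov} contains both versions. The further assumptions made there, that $A/AeA$ be local and $\dq{A}$ be cohomologically locally finite, are not needed.
\end{rmk}

Finally we return to geometry. Let $\pi:\mathcal X\to\mathcal X_{\mathrm{con}}$ be a contraction as in \cite[8.1.1]{thesis}. That is, $\pi$ is a crepant projective birational morphism of noetherian normal integral $k$-schemes, with Gorenstein base and $\mathbb R\pi_*\mathcal O=\mathcal O$. It is an isomorphism away from one closed point $p$, the fibre over $p$ is an irreducible rational curve, and the complete local ring $R$ at $p$ is an isolated hypersurface singularity.

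Over $R$ one has Van den Bergh's tilting bundle $\mathcal O\oplus\mathcal N$, where $\mathcal N$ is indecomposable and nontrivial \cite[\S3.5]{vdb}. The module $M\coloneqq\pi_*\mathcal N$ is indecomposable and MCM, and $\pi_*$ identifies $\End(\mathcal O\oplus\mathcal N)$ with $A=\End_R(R\oplus M)$. The \textbf{derived contraction algebra} of $\pi$ is by definition $\dq{A}$ \cite[\S8.1]{thesis}.

\begin{cor}[derived Donovan--Wemyss conjecture]
If two such contractions have the same dimension and quasi-isomorphic derived contraction algebras, then the complete local rings of their bases at the contracted points are isomorphic.
\end{cor}
\begin{proof}
If $M$ were free, then $M\cong R$, and this isomorphism would lift to $\mathcal N\cong\mathcal O$. So $M$ is not free, and \ref{recov} applies.
\end{proof}

\end{document}
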